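\documentclass[10pt]{iopart}
\usepackage{iopams}
\usepackage{cite}

\begin{document}

\title[Do hard-core bosons need a broken symmetry to have phonons?]{Do hard-core bosons need a broken symmetry to have phonons?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
The absence of spontaneous symmetry breaking (SSB) in a finite system of spinless bosons is usually inferred from the node theorem. This inference fails for atoms with a hard core, whose configuration space can be disconnected. The usual sum-rule proofs of a gapless spectrum also fail, since they need a condensate or a smooth potential. We consider hard spheres with a smooth short-range tail of either sign in a periodic box, in any dimension and at \emph{every density below close packing}. We prove that in all sufficiently large boxes of side $L$ the ground state is non-degenerate, so that no symmetry is broken. Jammed regions of the configuration space lie higher in energy by at least $cL$. We also prove that the structure factor of this state obeys $S(k)\geq c|k|/(1+|k|)$, with $c>0$ independent of the volume. Hence there is an excitation of momentum $k$ with energy at most $C(|k|+k^{2})$, whether or not a condensate is present. The restriction on the density is essential: close enough to close packing, arbitrarily large finite systems of hard discs have a degenerate ground state and break reflection symmetry.
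\end{abstract}

\vspace{2pc} \noindent{\it Keywords}: hard-sphere bosons, spontaneous symmetry breaking, ground-state degeneracy, phonon, structure factor

\section{Introduction}

Two properties of a system of spinless bosons are commonly taken for granted: its ground state in a finite box is non-degenerate, and its spectrum begins with a gapless phonon branch. The second property is often attributed to spontaneous symmetry breaking (SSB), although the first leaves no room for SSB. Here SSB means that the Hamiltonian and the boundary conditions have a symmetry which a ground state does not share.

Tomchenko \cite{tom1,tom2} examined this conflict for the $U(1)$ symmetry. He showed that the ground state of a finite gas, liquid or crystal of $N$ bosons satisfies $e^{i\varphi\hat N}|0\rangle=e^{iN\varphi}|0\rangle$, and concluded that its phonons are not Goldstone bosons. Two questions remain. First, this relation holds for every $N$-particle state, so it excludes neither degeneracy nor the breaking of other symmetries. For that purpose \cite{tom1} appeals to the node theorem \cite{courant}. Second, the gapless branch is not derived in \cite{tom1}, and its independence of SSB is left there for further study. Both questions are most delicate for atoms with a hard core.

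The node theorem requires the set of allowed configurations to be connected \cite{faris,rs}. For hard spheres, connectedness is known at densities that vanish as $N\to\infty$ \cite{dlm}, and it cannot be assumed at a fixed density \cite{hollmer}. Jammed packings exist well below close packing \cite{ts}, and stable ones have been reported at vanishing density \cite{dc}. If the spheres of a jammed packing are slightly shrunk, they are trapped in a separate component, which has its own nodeless eigenfunction. For this reason, even the recent proof of Bose--Einstein condensation in the dilute hard-sphere gas \cite{openai} allows for a degenerate ground state, with unrelated phases on different components.

A gapless branch has been obtained in three ways. The Bogoliubov spectrum has been derived in the mean-field and Gross--Pitaevskii limits \cite{seiringer,bbcs}, but these do not describe a fixed dense system of growing volume. The inequalities of Bogoliubov and Wagner hold at any density, but they assume a condensate (see \cite{stringari,cdz}). Finally, the Bijl--Feynman state \cite{feynman} has the excitation energy $k^{2}/S(k)$, so it suffices to bound the structure factor $S(k)$ from below. For smooth potentials this can be done with Puff's third-moment sum rule \cite{puff,stringari}. That rule contains the second derivative of the potential and gives no bound for a hard core.

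In this paper we answer both questions for hard-core bosons at every density below close packing. Section~2 shows that the ground state in a large box is unique, and that uniqueness can fail as close packing is approached. Section~3 proves a lower bound on $S(k)$ that is linear at small $k$ and uniform in the volume. To our knowledge, neither uniqueness nor this bound was previously available at fixed density in two or three dimensions, even for a dilute gas. Both follow from one estimate: long chains of almost touching atoms are exponentially rare in the ground state. Section~4 discusses the results, and the Appendix contains a geometric construction.

\section{Can a symmetry be spontaneously broken in a finite system of hard-core bosons?}

\subsection{The model and the node theorem}

We put $\hbar^{2}/2m=1$ and take the diameter of the core as the unit of length. The box $\Lambda$ is a rectangular torus of dimension $d\geq1$ and volume $V$, with sides $L_{1},\ldots,L_{d}$ between $L$ and $2L$. Distances are measured on the torus. The allowed configurations form the open set
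\begin{equation}
\Omega_{N}=\{x=(x_{1},\ldots,x_{N})\in\Lambda^{N}:\ |x_{i}-x_{j}|>1\ \mbox{for}\ i\neq j\}.
\end{equation}
The Hamiltonian is
\begin{equation}
H_{N}=-\sum_{j=1}^{N}\nabla_{j}^{2}+W_{N},\qquad W_{N}(x)=\sum_{i<j}\sum_{\zeta}w(x_{i}-x_{j}+\zeta),
\end{equation}
where $\zeta$ runs over the periods of the torus. It is defined by its quadratic form on $H_{0}^{1}(\Omega_{N})$, and wave functions are continued by zero outside $\Omega_{N}$. The tail $w\in C^{2}(\mathbb{R}^{d})$ is real and even, and for some $a>d$
\begin{equation}
|w(y)|+|\nabla w(y)|+(1+|y|)^{2}\,\|\mathrm{Hess}\,w(y)\|\leq \mathrm{const}\,(1+|y|)^{-a}.
\label{tail}
\end{equation}
This covers pure hard spheres and, for $d\leq3$, a hard core with a van der Waals attraction.

Let $\rho_{c}$ be the largest number density of points in $\mathbb{R}^{d}$ with mutual distances at least one. We fix any $\rho_{0}<\rho_{c}$ and assume, except in section~2.5, that
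\begin{equation}
1\leq N\leq\rho_{0}V,\qquad L\geq L_{0}.
\label{range}
\end{equation}
The threshold $L_{0}$ and the positive constants $c,C$, which may change from line to line, depend only on $d$, $w$ and $\rho_{0}$.

A ball of radius $R\geq1$ contains at most $CR^{d}$ points with mutual distances above one. Therefore a function decaying as $(1+|y|)^{-a}$ has a uniformly bounded sum over the periodic continuation of any allowed configuration. We call this the packing bound. In particular, there is a constant $B$ such that removing $n$ atoms changes the potential energy by at most $Bn$.

The spectrum of $H_{N}$ is discrete, and $H_{N}$ is a direct sum over the connected components of $\Omega_{N}$. The node theorem states that on each component the lowest eigenvalue is simple, with a strictly positive eigenfunction \cite{faris,rs}. This function is $C^{1}$ inside the component. The lowest energy $E_{N}$ is the same with and without Bose symmetry, because the modulus of a minimiser can be summed over permutations. We set $E_{0}=0$. Thus the form
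\begin{equation}
q(\Phi)=\langle\Phi,(H_{N}-E_{N})\Phi\rangle
\end{equation}
is non-negative on all of $H_{0}^{1}(\Omega_{N})$. For a real ground state $\Psi$ and a Lipschitz function $g$, the eigenvalue equation gives
\begin{equation}
q(g\Psi)=\int|\nabla g|^{2}\Psi^{2}.
\label{gsr}
\end{equation}
Below, $\langle\cdot\rangle$ and $\mathrm{P}(\cdot)$ denote the average and the probability with respect to $\Psi^{2}dx$ for the normalised state under consideration.

\subsection{The energy cost of one more atom}

We first show that there is a constant $\mu\geq0$ such that
\begin{equation}
E_{N+1}\leq E_{N}+\mu\qquad(0\leq N\leq\rho_{0}V).
\label{ins}
\end{equation}
At low density one can insert the new atom between the others, as in \cite{openai}. At high density there may be no room for it. We therefore remove the atoms from a cube of fixed size and put them back in a denser arrangement.

Since $\rho_{0}<\rho_{c}$, a cube $Q$ of sufficiently large side $\ell$ contains
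\begin{equation}
M\geq\rho_{0}(\ell+2)^{d}+1
\end{equation}
points whose distances from each other, and from the complement of $Q$, exceed one. Fix $\ell$ and $M$, and let $L>2(\ell+2)$. Choose normalised smooth functions $f_{1},\ldots,f_{M}$ supported so near these points that the same inequalities hold on their supports. Choose also smooth real $\chi,\tilde\chi$ with $\chi^{2}+\tilde\chi^{2}=1$, such that $\chi=1$ on $Q$ and $\chi=0$ outside the concentric cube of side $\ell+2$.

Let $\Psi$ be a normalised real ground state of $H_{N}$. By averaging over the position of the cube, we can place it so that $\langle\sum_{j}\chi^{2}(x_{j})\rangle\leq M-1$. For $A\subset\{1,\ldots,N\}$ put
\begin{equation}
\Psi_{A}=\Psi\prod_{j\in A}\chi(x_{j})\prod_{j\notin A}\tilde\chi(x_{j}).
\end{equation}
Then $\sum_{A}\|\Psi_{A}\|^{2}=1$ and $\sum_{A}|A|\,\|\Psi_{A}\|^{2}\leq M-1$. Hence the sets with $|A|\leq M-1$ have total weight at least $1/M$. By (\ref{gsr}) and the packing bound,
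\begin{equation}
\sum_{A}q(\Psi_{A})=\Big\langle\sum_{j}\big(|\nabla\chi|^{2}+|\nabla\tilde\chi|^{2}\big)(x_{j})\Big\rangle\leq C.
\end{equation}
Every term on the left is non-negative. So there is a set $A$ with $n=|A|\leq M-1$, $\Psi_{A}\neq0$ and $q(\Psi_{A})\leq CM\|\Psi_{A}\|^{2}$.

Now drop the kinetic energy of the atoms in $A$ and all their interactions. By Fubini's theorem, their positions can be fixed so that the resulting function $\Phi\in H_{0}^{1}(\Omega_{N-n})$ is non-zero and has mean energy at most $E_{N}+CM+BM$. This function vanishes whenever one of its arguments lies in $Q$. Therefore $\Phi\otimes f_{1}\otimes\cdots\otimes f_{n+1}$ is an allowed trial function for $N+1$ atoms, with mean energy at most $E_{N}$ plus a constant. It need not be symmetric, as noted in section~2.1. This proves (\ref{ins}), and by induction it also shows that $\Omega_{N}$ is non-empty.

With $\gamma=\mu+B$, we obtain
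\begin{equation}
E_{N}-E_{N-n}+Bn\leq\gamma n\qquad(0\leq n\leq N).
\label{rem}
\end{equation}

\subsection{Chains of almost touching atoms}

Let $\Psi$ be a normalised real symmetric eigenfunction with energy $E_{N}+\Delta$. Write $x=(y,z)$, where $y=(y_{1},\ldots,y_{n})$ lists the first $n$ atoms, and define
\begin{equation}
R_{n}(y)=\frac{N!}{(N-n)!}\int\Psi(y,z)^{2}\,dz.
\end{equation}
We need a bound of the type introduced by Ruelle for classical Gibbs states \cite{ruelle}. The following argument is a semigroup version of the Schr\"odinger inequalities of \cite{ho}.

In the Feynman--Kac formula for $e^{-H_{N}}$ \cite{simon}, omit all hard-core constraints involving the first $n$ atoms, and bound their interaction energy below by $-Bn$. This gives the pointwise inequality
\begin{equation}
|\Psi|\leq e^{E_{N}+\Delta+Bn}\,\big(e^{\nabla_{y}^{2}}\otimes e^{-H_{N-n}}\big)|\Psi|.
\end{equation}
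Take the $L^{2}$ norm in $z$ and use $\|e^{-H_{N-n}}\|=e^{-E_{N-n}}$. Let $p$ be the one-particle heat kernel on $\Lambda$ at unit time. Jensen's inequality and (\ref{rem}) give
\begin{eqnarray}
R_{n}(y)&\leq& e^{2\Delta+2\gamma n}\int R_{n}(y')\prod_{l=1}^{n}p(y_{l}-y_{l}')\,dy'\nonumber\\
&\leq& e^{2\Delta+2\gamma n}\Big\langle\prod_{l=1}^{n}\sum_{j=1}^{N}p(y_{l}-x_{j})\Big\rangle.
\end{eqnarray}
By the packing bound, each sum over $j$ is at most a constant. Using this for $l\geq2$, we find a constant $\xi\geq1$ such that
\begin{equation}
R_{n}(y)\leq e^{2\Delta}\xi^{n}f(y_{1}),\qquad f(y_{1})=\Big\langle\sum_{j}p(y_{1}-x_{j})\Big\rangle,
\label{ruelle}
\end{equation}
and $\int f=N$.

Fix $\delta\in(0,1/2]$ so small that the volume $\sigma$ of the shell $1<|y|\leq1+2\delta$ obeys $\xi^{2}\sigma\leq1/4$. The function $R_{n}$ vanishes if two of its arguments are within distance one. Integrating (\ref{ruelle}) successively over $y_{n},\ldots,y_{1}$, we get for $n\geq2$
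\begin{equation}
I_{n}\equiv\int R_{n}(y)\prod_{l<n}\mathbf{1}(|y_{l}-y_{l+1}|\leq1+2\delta)\,dy\leq e^{2\Delta}N\,4^{1-n}.
\label{In}
\end{equation}
Here we used $\xi^{n}\sigma^{n-1}\leq(\xi^{2}\sigma)^{n-1}$. The bound also holds for $I_{1}=N$.

Call two atoms \emph{bonded} if their distance is at most $1+\delta$. The connected sets of this graph are the \emph{clusters}. Let $\nu_{i}$ be the number of atoms in the cluster of atom $i$. Let $r_{i}$ be the largest number of distinct atoms in a chain of bonds that starts at $i$. The cluster lies within distance $2r_{i}$ of $x_{i}$, so $\nu_{i}\leq Cr_{i}^{d}$. By (\ref{In}),
\begin{equation}
\sum_{i}\mathrm{P}(r_{i}\geq n)\leq e^{2\Delta}N\,4^{1-n}.
\label{chain}
\end{equation}

For a ground state ($\Delta=0$) we also need the kinetic energy carried by long chains. Let $0\leq\tau\leq1$ equal one for $|y|\leq1+\delta$, vanish for $|y|\geq1+2\delta$, and have Lipschitz constant $1/\delta$. Put $\Theta(y)=\prod_{l<n}\tau(y_{l}-y_{l+1})$, so that $|\nabla\Theta|^{2}\leq4n/\delta^{2}$. The variational principle in $z$ and formula (\ref{gsr}) give
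\begin{equation}
\fl \int|\nabla_{y}(\Theta\Psi)|^{2}+(E_{N-n}-Bn)\|\Theta\Psi\|^{2}\leq\langle\Theta\Psi,H_{N}\Theta\Psi\rangle=E_{N}\|\Theta\Psi\|^{2}+\int|\nabla\Theta|^{2}\Psi^{2}.
\end{equation}
Where $y_{1},\ldots,y_{n}$ form a chain of bonds, $\Theta=1$ and $\nabla(\Theta\Psi)=\nabla\Psi$ almost everywhere. Multiply by $N!/(N-n)!$ and use (\ref{rem}) and (\ref{In}). The result is
\begin{equation}
\sum_{i}\int\mathbf{1}(r_{i}\geq n)\,|\nabla_{i}\Psi|^{2}\leq(\gamma+4\delta^{-2})\,n\,I_{n}\leq CnN\,4^{1-n}.
\label{kin}
\end{equation}
Summing (\ref{chain}) and (\ref{kin}) over $n$ with polynomial weights, we obtain for any real symmetric ground state
\begin{equation}
\sum_{i}\int\nu_{i}^{6}\,\big(\Psi^{2}+|\nabla_{i}\Psi|^{2}\big)\leq CN.
\label{mom}
\end{equation}

\subsection{The ground state below close packing}

Put $r=\delta L/144$, and take $L$ so large that $r\geq1$. Call a configuration \emph{loose} if $r_{i}\leq r$ for all $i$. The Appendix proves that any two loose configurations can be joined by a path in $\Omega_{N}$, up to a permutation of the atoms. Let $\mathcal{G}$ be the union of the components of $\Omega_{N}$ that contain a loose configuration. Then $\mathcal{G}$ is permutation invariant, and its components are all obtained from one of them by permutations. We call the remaining components \emph{jammed}.

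If jammed components exist, let $\Psi$ be a real symmetric eigenfunction of lowest energy $E_{N}+\Delta$ on their union. No configuration in this union is loose. Hence (\ref{chain}), with $n=\lfloor r\rfloor+1$, gives $1\leq e^{2\Delta}N4^{-\lfloor r\rfloor}$. Since $N\leq\rho_{0}(2L)^{d}$, it follows for large $L$ that
\begin{equation}
\Delta\geq\lfloor r\rfloor\ln2-\frac{1}{2}\ln N\geq cL.
\label{jam}
\end{equation}

Every ground state therefore vanishes outside $\mathcal{G}$. On one component of $\mathcal{G}$, the node theorem fixes it up to a factor. Bose symmetry then fixes it on all the others. We have proved the following.

\emph{For every $\rho_{0}<\rho_{c}$, and all $N$ and $L$ satisfying (\ref{range}), the bosonic ground state $\Psi_{0}$ is non-degenerate. It can be chosen strictly positive on $\mathcal{G}$, and it vanishes elsewhere. Every state supported on the jammed components has energy at least $E_{N}+cL$.}

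Consequently, every unitary or antiunitary symmetry of $H_{N}$ maps $\Psi_{0}$ to a multiple of itself, and SSB of any kind is absent. For an isometry of the box the multiple is one, by positivity. In particular, $\Psi_{0}$ has zero momentum.

\subsection{A degenerate ground state near close packing}

The condition $L\geq L_{0}(\rho_{0})$ cannot be replaced by one that is independent of the density. To see this, take $d=2$ and $w=0$. The triangular lattice generated by $(1,0)$ and $(1/2,\sqrt{3}/2)$ contains the orthogonal vectors $(2,\sqrt{3})$ and $(-3,2\sqrt{3})$. For every positive integer $m$, the torus with sides $m\sqrt{7}$ and $m\sqrt{21}$ therefore holds a close packing of $N=14m^{2}$ discs. Let $\mathcal{P}$ be the compact set of configurations on this torus with all distances at least one.

In a planar packing of discs of unit diameter, every Voronoi cell has area at least $\sqrt{3}/2$, with equality only for the regular hexagon \cite{ft}. So each element of $\mathcal{P}$ is a shifted and rotated triangular lattice. Let $\alpha$ be the angle between one of its bonds and the first side of the box. If $\sin6\alpha=0$, the lattice vectors along this side have lengths in $\mathbb{Z}$ or in $\sqrt{3}\,\mathbb{Z}$. The period $m\sqrt{7}$ belongs to neither set, so $\sin6\alpha\neq0$.

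Let $\alpha_{ij}$ be the angle between $x_{i}-x_{j}$ and the first side, and define
\begin{equation}
O(x)=\frac{1}{3N}\sum_{i<j}\mathbf{1}(|x_{i}-x_{j}|<5/4)\,\sin6\alpha_{ij}.
\end{equation}
This function is symmetric, is continuous near $\mathcal{P}$, and equals $\sin6\alpha$ on $\mathcal{P}$. By compactness, $|O|\geq b>0$ in a neighbourhood of $\mathcal{P}$.

Reduce the diameter of the discs to $1-\epsilon$. The closed sets of allowed configurations decrease to $\mathcal{P}$ as $\epsilon\to0$. For small $\epsilon>0$, the configuration space thus splits into two non-empty open sets, on which $O\geq b$ and $O\leq-b$. Reflection in a side of the box commutes with the Hamiltonian and exchanges these sets.

Hence, \emph{for every $N=14m^{2}$ and all densities sufficiently close to close packing, each level of this system has even multiplicity. There are two orthogonal ground states which are mirror images of each other, with $\langle O\rangle\geq b$ and $\langle O\rangle\leq-b$.} This is SSB in a finite system of spinless bosons without an external field. The hard core must therefore be added to the exceptions to the node theorem listed in \cite{tom1}. The $U(1)$ conclusion of that paper is unaffected.

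\section{Origin of the gapless branch: rigid clusters, the structure factor, and the Bijl--Feynman state}

We return to (\ref{range}) and write $\Psi=\Psi_{0}$. For a non-zero wave vector $k$ of the box, put
\begin{equation}
\rho_{k}=N^{-1/2}\sum_{j}e^{ik\cdot x_{j}},\qquad S(k)=\langle|\rho_{k}|^{2}\rangle,\qquad\kappa=|k|+k^{2}.
\end{equation}
To bound $S(k)$ from below, we construct a cheap deformation of $\Psi$ that modulates the density. Let $u$ be either of the longitudinal waves
\begin{equation}
u^{(1)}(y)=\frac{k}{|k|}\cos(k\cdot y),\qquad u^{(2)}(y)=-\frac{k}{|k|}\sin(k\cdot y).
\end{equation}
Displacing each atom by $tu(x_{i})$ leads to the third-moment sum rule. This is not allowed here, because it pushes touching spheres into each other. Instead we move almost touching atoms together. This idea comes from Richthammer's proof of translation invariance for classical hard discs \cite{richt}. We need a smooth version of it, because the kinetic energy involves derivatives of the displacement.

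Let $0\leq\theta\leq1$ be a smooth radial function, equal to one for $|y|\leq1+\delta/2$ and to zero for $|y|\geq1+\delta$. Given $x$, form a random graph $\omega$ on the atoms by including each edge $\{i,j\}$ independently with probability $\theta(x_{i}-x_{j})$. Let $P_{x}(\omega)$ be the probability of $\omega$, and let $D_{i}(\omega)$ be the component of $\omega$ containing $i$. Define
\begin{equation}
X_{i}(x)=\sum_{\omega}P_{x}(\omega)\,\frac{1}{|D_{i}(\omega)|}\sum_{j\in D_{i}(\omega)}u(x_{j}).
\label{X}
\end{equation}
The field $X=(X_{1},\ldots,X_{N})$ is smooth on $\Lambda^{N}$, and $|X_{i}|\leq1$. Moreover, $X_{i}=X_{j}$ whenever $|x_{i}-x_{j}|\leq1+\delta/2$.

Near a given $x\in\Omega_{N}$, the vector $X_{i}$ depends only on the atoms in the cluster of $i$ at $x$. We claim that
\begin{equation}
|X_{i}-u(x_{i})|\leq2\nu_{i}|k|,\qquad|\partial X_{i}|+|\partial\partial'X_{i}|\leq C\nu_{i}\kappa,
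\label{Xb}
\end{equation}
where $\partial,\partial'$ are any coordinate derivatives. To check this, subtract $u(x_{i})$ inside the sum over $\omega$ in (\ref{X}). The difference between $u(x_{i})$ and the mean of $u$ over $D_{i}(\omega)$ is at most $2\nu_{i}|k|$. Its first and second derivatives are at most $2|k|$ and $2k^{2}$. The weight $P_{x}(\omega)$ is a product of factors $\theta$ and $1-\theta$, and by the packing bound each coordinate enters a bounded number of them. The undifferentiated factors sum to one, so
\[
\sum_{\omega}\big(|\partial P_{x}(\omega)|+|\partial\partial'P_{x}(\omega)|\big)\leq C.
\]
The product rule now gives (\ref{Xb}).

For sufficiently small $|t|$, the map $T_{t}(x)=x+tX(x)$ is a diffeomorphism of $\Lambda^{N}$. The allowed range of $t$ may depend on $N$ and $k$, which is harmless because we only differentiate at $t=0$. The map leaves distances up to $1+\delta/2$ unchanged and changes the others by at most $2|t|$. It therefore maps $\Omega_{N}$ onto itself. Let $F$ be the Jacobian matrix of $X$, put $J_{t}=\det(1+tF)$, and define
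\begin{equation}
\Psi_{t}(T_{t}x)=J_{t}(x)^{-1/2}\,\Psi(x).
\end{equation}
This is a normalised element of $H_{0}^{1}(\Omega_{N})$. A change of variables gives its energy,
\begin{eqnarray}
\mathcal{E}(t)=\int\Big(|v(t)|^{2}+W_{N}(x+tX)\,\Psi^{2}\Big)dx,\\
v(t)=(1+tF^{T})^{-1}\Big(\nabla\Psi-\frac{1}{2}\Psi\,\nabla\ln J_{t}\Big).
\end{eqnarray}
The function $\mathcal{E}$ is twice continuously differentiable and has its minimum $E_{N}$ at $t=0$.

Let us estimate $\mathcal{E}''(0)$. From $\ln J_{t}=t\,\mathrm{tr}F-(t^{2}/2)\,\mathrm{tr}F^{2}+O(t^{3})$ we find
\begin{eqnarray}
v'(0)=-F^{T}\nabla\Psi-\frac{1}{2}\Psi\,\nabla\mathrm{tr}F,\\
v''(0)=2(F^{T})^{2}\nabla\Psi+\Psi F^{T}\nabla\mathrm{tr}F+\frac{1}{2}\Psi\,\nabla\mathrm{tr}F^{2}.
\end{eqnarray}
Near each $x\in\Omega_{N}$, the matrix $F$ is block diagonal, with one block $F_{K}$ for each cluster $K$ of $x$. This block depends only on the coordinates in $K$. If $K$ has $\nu$ atoms, (\ref{Xb}) implies
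\[
\|F_{K}\|\leq C\kappa\nu^{2},\qquad|\nabla_{K}\mathrm{tr}F|\leq C\kappa\nu^{3},\qquad|\nabla_{K}\mathrm{tr}F^{2}|\leq C\kappa^{2}\nu^{5}.
\]
The components of $v'(0)$ and $v''(0)$ belonging to $K$ are therefore bounded by $|\Psi|+|\nabla_{K}\Psi|$ times $C\kappa\nu^{3}$ and $C\kappa^{2}\nu^{5}$, respectively. Summing over clusters, we get
\begin{equation}
\frac{d^{2}}{dt^{2}}|v(t)|^{2}\Big|_{t=0}\leq C\kappa^{2}\sum_{i}\nu_{i}^{6}\big(\Psi^{2}+|\nabla_{i}\Psi|^{2}\big).
\end{equation}
For the potential energy, (\ref{Xb}) gives
\[
|X_{i}-X_{j}|\leq|k|\,\big(|x_{i}-x_{j}+\zeta|+2\nu_{i}+2\nu_{j}\big)
\]
for every period $\zeta$, where the norm on the right is Euclidean. By (\ref{tail}) and the packing bound, the second derivative of $W_{N}(x+tX)$ at $t=0$ is at most $Ck^{2}\sum_{i}\nu_{i}^{2}$. The moment bound (\ref{mom}) now yields
\begin{equation}
\mathcal{E}''(0)\leq CN\kappa^{2}.
\label{E2}
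\end{equation}

Since $\Psi\in H^{1}(\Lambda^{N})$, the quotient $(\Psi_{t}-\Psi)/t$ converges in $L^{2}$ to
\begin{equation}
\phi=-X\cdot\nabla\Psi-\frac{1}{2}(\mathrm{div}X)\,\Psi.
\end{equation}
The value of $q$ on this quotient is $(\mathcal{E}(t)-E_{N})/t^{2}$, which tends to $\mathcal{E}''(0)/2$. The quotients are thus bounded in $H_{0}^{1}(\Omega_{N})$, and lower semicontinuity gives
\begin{equation}
\phi\in H_{0}^{1}(\Omega_{N}),\qquad q(\phi)\leq CN\kappa^{2}.
\label{qphi}
\end{equation}
As $\phi$ vanishes outside $\mathcal{G}$, it belongs to $H_{0}^{1}(\mathcal{G})$.

We next bound the norm of $\phi$. Because $2\Psi\phi=-\mathrm{div}(X\Psi^{2})$, every real $g\in C^{1}(\Lambda^{N})$ satisfies
\begin{equation}
2\langle\phi,g\Psi\rangle=\int\Psi^{2}\,X\cdot\nabla g.
\label{ibp}
\end{equation}
Take $g=\eta/\Psi$, where $\eta$ is real, smooth and compactly supported in $\mathcal{G}$. The Cauchy--Schwarz inequality, (\ref{gsr}) and $|X|^{2}\leq N$ give $2\langle\phi,\eta\rangle\leq[Nq(\eta)]^{1/2}$. Letting $\eta\to\phi$ in $H_{0}^{1}(\mathcal{G})$ and using (\ref{qphi}), we obtain
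\begin{equation}
\|\phi\|^{2}\leq CN\kappa.
\label{nphi}
\end{equation}

It remains to show that the deformation does modulate the density. Pair $u^{(1)}$ with $g^{(1)}=\sum_{j}\sin(k\cdot x_{j})$, and $u^{(2)}$ with $g^{(2)}=\sum_{j}\cos(k\cdot x_{j})$. In both cases $\nabla_{i}g=|k|\,u(x_{i})$. Grouping the atoms into the components $D$ of $\omega$, we find
\begin{equation}
X\cdot\nabla g=|k|\sum_{\omega}P_{x}(\omega)\sum_{D}\frac{1}{|D|}\Big|\sum_{j\in D}u(x_{j})\Big|^{2}\geq|k|\sum_{i:\,r_{i}=1}|u(x_{i})|^{2}.
\end{equation}
Indeed, all terms are non-negative, and an atom without bonds is always a component by itself. By (\ref{chain}) with $n=2$, the mean number of such atoms is at least $3N/4$. Add the two cases, and use
\[
|u^{(1)}|^{2}+|u^{(2)}|^{2}=1,\qquad\|g^{(1)}\Psi\|^{2}+\|g^{(2)}\Psi\|^{2}=NS(k).
\]
Formulae (\ref{ibp}) and (\ref{nphi}) then give
\begin{equation}
\frac{3}{4}N|k|\leq2\sum_{s=1,2}\|\phi^{(s)}\|\,\|g^{(s)}\Psi\|\leq CN\,[\kappa S(k)]^{1/2}.
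\end{equation}
Thus $S(k)\geq ck^{2}/\kappa$.

Finally, the Bijl--Feynman state $\rho_{k}\Psi$ is symmetric and has momentum $k$. Its squared norm is $S(k)$, and $q(\rho_{k}\Psi)=k^{2}$ by (\ref{gsr}). Let $\varepsilon(k)$ be the lowest bosonic energy at total momentum $k$, measured from $E_{N}$. The variational principle completes the proof of the following statement.

\emph{For every $\rho_{0}<\rho_{c}$, all $N$ and $L$ satisfying (\ref{range}), and every wave vector $k\neq0$ of the box,}
\begin{equation}
S(k)\geq\frac{c\,|k|}{1+|k|},\qquad0<\varepsilon(k)\leq\frac{k^{2}}{S(k)}\leq C(|k|+k^{2}).
\label{main}
\end{equation}
\emph{The constants do not depend on $N$, $L$ or $k$. In particular, the gap above the unique ground state is at most $C/L$.}

The low-lying states in (\ref{main}) are density excitations. By Markov's inequality, at least half of the squared norm of $\rho_{k}\Psi$ is carried by eigenstates with excitation energy at most $2C(|k|+k^{2})$.

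\section{Concluding remarks}

We have shown that a large finite system of hard-core bosons, at any fixed density below close packing, has a unique ground state and a density mode whose energy is bounded linearly at small momentum. The absence of $U(1)$ breaking found in \cite{tom1} thus extends to all symmetries, in a case that the node theorem does not cover. By (\ref{jam}), the jammed components contribute nothing to the spectrum below $E_{N}+cL$. Section~2.5 shows that some restriction on the density and the size is necessary.

The proof of (\ref{main}) uses neither a condensate nor a quasi-average. It is the same in every dimension, and it does not distinguish between a gas, a liquid and a crystal. Since the constants are uniform, the bounds also pass to the thermodynamic limit. For the systems considered here, this confirms the suggestion of \cite{tom1} that gaplessness does not require SSB. It does not prevent one from also describing the phonon of an infinite condensed system as a Goldstone mode.

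The linear power in (\ref{main}) cannot be improved for this class of systems. In our units, one-dimensional hard rods of density $\rho$ have the exact sound velocity $2\pi\rho/(1-\rho)^{2}$ \cite{rods}. This example also shows that $C$ cannot stay bounded as $\rho_{0}\to\rho_{c}$.

Our results concern zero temperature and periodic boundary conditions, and the constants are far from optimal. We have bounded $\varepsilon(k)$ only from above. A linear lower bound, and with it Landau's criterion, is not proved here.

\appendix

\section*{Appendix}
\setcounter{section}{1}

We prove that every loose configuration can be joined in $\Omega_{N}$ to a permutation of one reference configuration, which depends only on $N$ and $\Lambda$. We call the first coordinate the height. Recall that $r=\delta L/144\geq1$, and put
\begin{equation}
s=\frac{\delta}{8r}=\frac{18}{L}\leq\frac{\delta}{8}.
\end{equation}

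\emph{Opening an empty layer.} Choose one atom in each cluster as its centre. The whole cluster lies within distance $2r$ of this atom. Dilate all clusters about their centres by a factor that grows from $1$ to $1+s$. Each cluster stays in a ball of radius $4r<L/4$, so its internal distances are multiplied by this factor. Each atom moves by at most $2rs=\delta/4$, so distances between different clusters stay above $1+\delta/2$. At the end, all distances exceed $1+s$.

Now represent the heights in $[0,L_{1})$ and multiply them by a factor that decreases from $1$ to $1/(1+s)$. No distance on the torus shrinks by more than this factor, so the motion stays in $\Omega_{N}$. Since $L_{1}s/(1+s)\geq9$, we can label the atoms so that their final heights satisfy
\begin{equation}
0\leq h_{1}\leq\cdots\leq h_{N}\leq L_{1}-9.
\end{equation}

\emph{The reference configuration.} Unroll the torus in the height direction to an infinite cylinder. Let $\lambda$ be the infimum of
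\begin{equation}
\frac{(\mbox{largest height in }Y)-(\mbox{smallest height in }Y)+2}{|Y|}
\label{ratio}
\end{equation}
over all finite non-empty sets $Y$ in the cylinder with mutual distances above one. Applied to the lowest $n$ atoms, this definition gives $h_{n}+2\geq n\lambda$.

Fix a set $Y$ for which the ratio (\ref{ratio}) equals some $\lambda'\leq\lambda+1/N$. Repeat it vertically with period $\lambda'|Y|$; the mutual distances remain above one. Enumerate the resulting points $z_{n}$, $n\in\mathbb{Z}$, by non-decreasing height $b_{n}$. The sequence $b_{n}-n\lambda'$ is periodic. As in the classical cycle lemma, shift the index so that this sequence is largest at $n=1$. Then shift all heights so that $b_{1}=0$. For $1\leq n\leq N$ we have
\begin{equation}
0\leq b_{n}\leq(n-1)\lambda'\leq n\lambda+1\leq h_{n}+3.
\label{bn}
\end{equation}
The reference configuration consists of $z_{1},\ldots,z_{N}$, all lowered by $7$. By (\ref{bn}), its $n$-th point has height $b_{n}-7\leq h_{n}-4$.

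\emph{Moving the atoms.} Move the atoms to their reference positions one at a time, in the order $n=1,\ldots,N$. When the turn of atom $n$ comes, the unmoved atoms have heights at least $h_{n}$. Those already placed have heights at most $b_{n}-7\leq h_{n}-4$.

First lower atom $n$ to height $h_{n}-2$. Its distances from the unmoved atoms increase, and it stays at least $2$ above the placed ones. Next move it horizontally until it is above its reference position. During this step its height differs from all others by at least $2$. Finally lower it to height $b_{n}-7$. It stays at least $2$ below the unmoved atoms, and its distances from the placed ones decrease monotonically to their reference values, which exceed one.

Throughout, all heights lie in $[-7,L_{1}-9]$, an interval of length $L_{1}-2$. Hence no overlap arises across the periodic boundary. The whole path lies in $\Omega_{N}$, which proves the assertion.

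\end{document}
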